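\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newdefinition{question}{Question}

\begin{document}
\begin{frontmatter}
\title{Selective but not Ramsey, by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen asked whether an ultrafilter that is selective for a topological Ramsey space must be Ramsey for that space. Trujillo obtained counterexamples for the spaces $\mathcal{R}_{n}$, $1\le n<\omega$, and for their finite products, by forcing with auxiliary spaces ordered by almost-reduction. We give a short, self-contained proof of his theorem, for the same forcings and the same ultrafilters.

The blocks of each auxiliary space embed into finite cubes, and the cubes embed into the blocks. As a result, the only partition theorem needed is the pigeonhole principle for a cube. One argument covers every $n$ and every finite product, and no result of topological Ramsey theory is used.
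\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{section1}
The aim of this article is an elementary construction of ultrafilters that are selective, but not Ramsey, for a topological Ramsey space. For ultrafilters on $\omega$ the two properties coincide, by a theorem of Kunen (see \cite{Booth}). Mijares \cite{MijaresSelective} carried both properties over from the Ellentuck space to arbitrary topological Ramsey spaces, and Dobrinen asked whether Kunen's theorem carries over with them.

\begin{question}[Dobrinen, see \cite{Trujillo}]
\label{question}
If $\mathcal{R}$ is a topological Ramsey space, is every ultrafilter that is selective for $\mathcal{R}$ also Ramsey for $\mathcal{R}$?
\end{question}

Trujillo \cite{Trujillo} gave a consistent negative answer for the spaces $\mathcal{R}_{n}$ of Dobrinen and Todorcevic \cite{DT1,DT2} and for their finite products. He inserts one more level into the tree underlying $\mathcal{R}_{n}$, forces with the resulting space $\mathcal{R}^{\star}_{n}$, and then forgets the new level. The forgotten level gives a partition with no homogeneous set in the ultrafilter.

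Most of the work in \cite{Trujillo} goes into showing that $\mathcal{R}^{\star}_{n}$ is a topological Ramsey space. This is an induction on $n$, starting from the corresponding theorem for $\mathcal{R}_{1}$ in \cite{DT1}. Each step applies the abstract finite Ramsey theorem of \cite{MijaresGalvin}, deduces the axiom {\bf A.4}, and then applies the abstract Ellentuck theorem (see \cite{RamseySpaces}). Products require a further theorem of Dobrinen, Mijares and Trujillo \cite{DMT}, which rests on a product Ramsey theorem for classes of finite structures. We know of no other proof in the literature.

We keep Trujillo's construction and dispense with all of these results. Instead of the irregular blocks of $\mathcal{R}^{\star}_{n}$, we work with full finite trees. The maximal nodes of a full tree form a cube, as do those of a product of full trees, and a subcube is again a full tree or a product of full trees. So a single pigeonhole argument handles any number of levels and any number of factors. The failure of the Ramsey property is also visible in a cube: holding the last coordinate fixed gives one color, and holding the preceding coordinate fixed gives the other.

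Section \ref{section2} recalls the pigeonhole principle for cubes, with its proof. Section \ref{section3} defines the spaces and the two kinds of ultrafilter. In Section \ref{section4} we prove Theorem \ref{main}, which comprises the three main results of \cite{Trujillo} (Theorems 7, 10 and 12 in the arXiv version). In Section \ref{section5} we replace forcing by CH or MA and comment on the scope of the argument.

\section{Background}
\label{section2}
Each natural number $N$ is identified with $\{0,\dots,N-1\}$, and $f''X$ is the image of $X$ under $f$. The following classical fact is the case of the product Ramsey theorem in which single points are colored (see \cite{GRS}).

\begin{lemma}
\label{box}
For all positive integers $D$ and $b$ there is an $N$ such that every map $c:N^{D}\to 2$ is constant on a product of $D$ sets of size $b$.
\end{lemma}
\begin{proof}
For $D=1$ take $N=2b$. Suppose that $M$ works for $D$, put $N=b\cdot 2^{M^{D}}$, and let $c:N^{D+1}\to2$. Each $y<N$ induces a map $c(\cdot,y):M^{D}\to 2$. There are only $2^{M^{D}}$ such maps, so one of them is induced by all $y$ in a set $B$ of size $b$. That map is constant on a product $P$ of $D$ sets of size $b$, and then $c$ is constant on $P\times B$.
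\end{proof}

From the theory of forcing we need only that a $\sigma$-closed order adds no new $\omega$-sequences of elements of the ground model.

\section{General setting}
\label{section3}
We identify a tree with its set of maximal nodes, writing $T$ for the set called $[T]$ in \cite{Trujillo}. Thus a \emph{tree} is a subset of some $\omega^{h}$, and its \emph{nodes} are the initial segments of its elements. A map $f$ between trees \emph{respects level $l$} if for all $s$ and $t$ in its domain,
\begin{equation}
s\restriction l=t\restriction l \iff f(s)\restriction l=f(t)\restriction l .
\end{equation}
An \emph{embedding} is a map between subsets of the same $\omega^{h}$ that is strictly increasing in the lexicographic order and respects every level $l<h$. (Being one-to-one, it also respects level $h$.) An embedding of a product $A_{1}\times\dots\times A_{d}$ of trees is a product $f_{1}\times\dots\times f_{d}$ of embeddings. A \emph{copy} of $A$ is the range of an embedding of $A$. Compositions of embeddings are embeddings.

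Split $\omega$ into consecutive intervals $I_{0}=\{0\}$, $I_{1}=\{1,2\}$, $I_{2}=\{3,4,5\},\dots$, so that $|I_{i}|=i+1$ and $\min I_{i}\ge i$. For the rest of the article fix positive integers $n_{1},\dots,n_{d}$. A reader interested only in $\mathcal{R}_{n}$ may take $d=1$ and $n_{1}=n$.

\begin{definition}[$(\mathcal{R},\le,r)$, \cite{DT1,DT2,DMT}]
\label{space}
For $n\ge1$ and $m<\omega$, let
\begin{equation}
T_{n}(m)=\{\langle x_{0},\dots,x_{n}\rangle : x_{0}=m \text{ and } x_{l+1}\in I_{x_{l}} \text{ for all } l<n\}.
\end{equation}
The finite sets $T(m)=\prod_{q=1}^{d}T_{n_{q}}(m)$ are the \emph{blocks} of $T=\bigcup_{m<\omega}T(m)$. The space $\mathcal{R}$ consists of all sets $S=\bigcup_{i<\omega}S(i)$ such that, for some $m_{0}<m_{1}<\cdots$, each $S(i)$ is a copy of $T(i)$ included in $T(m_{i})$. Put $r_{i}(S)=\bigcup_{j<i}S(j)$. The order $\le$ is inclusion, and \emph{almost-reduction} is given by $S\le^{*}S'$ if and only if $S\setminus S'$ is finite.
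\end{definition}

For $d=1$ this is the space $\mathcal{R}_{n_{1}}$, and in general it is $\bigotimes_{q=1}^{d}\mathcal{R}_{n_{q}}$. Since embeddings respect level $1$, a copy of a block inside $T$ always lies in a single block. For $X\subseteq T$, let $\binom{X}{r_{i}(T)}$ be the collection of subsets of $X$ of the form $a_{0}\cup\dots\cup a_{i-1}$, where each $a_{j}$ is a copy of $T(j)$ and these copies lie in successively later blocks.

We say that $S$ \emph{diagonalizes} a sequence $X_{0}\supseteq X_{1}\supseteq\cdots$ if $S\setminus r_{i}(S)\subseteq X_{i}$ for every $i$. In that case $S\subseteq X_{0}$.

\begin{definition}[\cite{DT1,Trujillo}]
An ultrafilter $\mathcal{U}$ on $T$ is \emph{generated by} $\mathcal{C}\subseteq\mathcal{R}$ if $\mathcal{C}$ is a base for $\mathcal{U}$. Such an ultrafilter is
\begin{enumerate}
\item \emph{selective for $\mathcal{R}$} if every sequence $S_{0}\supseteq S_{1}\supseteq\cdots$ in $\mathcal{C}$ is diagonalized by a member of $\mathcal{C}$;
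\item \emph{Ramsey for $\mathcal{R}$} if, whenever $i<\omega$ and $\binom{T}{r_{i}(T)}$ is split into two parts, one of the parts includes $\binom{S}{r_{i}(T)}$ for some $S\in\mathcal{C}$.
\end{enumerate}
\end{definition}

\section{Selective but not Ramsey for $\mathcal{R}_{n}$ and $\bigotimes_{q=1}^{d}\mathcal{R}_{n_{q}}$}
\label{section4}
We first write Trujillo's auxiliary space and transfer map in closed form.

\begin{definition}[$(\mathcal{R}^{\star},\le,r)$ and $\Gamma$, \cite{Trujillo}]
Let $T^{\star}_{n}(m)$ be the set of sequences $\langle x_{0},\dots,x_{n-1},j,k\rangle$ such that
\begin{equation}
x_{0}=m,\qquad x_{l+1}\in I_{x_{l}}\text{ for all } l<n-1,\qquad k\le x_{n-1},\qquad k\in I_{j}.
\end{equation}
Define $T^{\star}(m)$, $T^{\star}$ and $\mathcal{R}^{\star}$ from these trees as in Definition \ref{space}. Let $\gamma:T^{\star}\to T$ act on each factor by
\begin{equation}
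\langle x_{0},\dots,x_{n-1},j,k\rangle\longmapsto\langle x_{0},\dots,x_{n-1},\,k+\min I_{x_{n-1}}\rangle,
\end{equation}
and for $S\in\mathcal{R}^{\star}$ let $\Gamma(S)=\gamma''S$.
\end{definition}

The entry $j$ is a nondecreasing function of $k$. So on each factor $\gamma$ is an increasing bijection from $T^{\star}_{n}(m)$ to $T_{n}(m)$ that respects all levels $l\le n$. Hence if $f$ embeds $T^{\star}(i)$ into $T^{\star}(m)$, then $\gamma\circ f\circ\gamma^{-1}$ embeds $T(i)$ into $T(m)$. It follows that for all $S\in\mathcal{R}^{\star}$ and $i<\omega$,
\begin{equation}
\label{transfer}
\Gamma(S)\in\mathcal{R}\quad\text{and}\quad r_{i}(\Gamma(S))=\gamma''r_{i}(S).
\end{equation}

Next we compare the blocks of $T^{\star}$ with products of full trees.

\begin{definition}
For $b\ge1$, the \emph{cube} of side $b$ is
\begin{equation}
C(b)=\prod_{q=1}^{d}\bigl(\{0\}\times b^{\,n_{q}+1}\bigr).
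\end{equation}
A subset of $T^{\star}$ is \emph{large} if it includes a copy of every cube.
\end{definition}

\begin{lemma}
\label{compare}
Every large set includes a copy of every block of $T^{\star}$, and every member of $\mathcal{R}^{\star}$ is large.
\end{lemma}
\begin{proof}
It suffices to embed each block into all sufficiently large cubes, and each cube into all sufficiently late blocks. This can be done one factor at a time. If $b$ exceeds every entry occurring in $T^{\star}_{n}(m)$, then changing the first entry to $0$ embeds $T^{\star}_{n}(m)$ into $\{0\}\times b^{n+1}$.

Conversely, given $b$, let $m\ge\max I_{2b}$. In $T^{\star}_{n}(m)$ all the entries $x_{l}$ are at least $m$. So each node of length $l$, $1\le l<n$, has at least $b$ immediate successors. Each node of length $n$ can be extended by any $j$ with $b\le j<2b$, and then by any of the $j+1$ elements of $I_{j}$. Starting from $\langle m\rangle$ and keeping $b$ of these successors at each step, we obtain a copy of $\{0\}\times b^{n+1}$.
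\end{proof}

\begin{lemma}
\label{regular}
If $X\cup Y$ is large, then $X$ or $Y$ is large.
\end{lemma}
\begin{proof}
Otherwise, as the cubes increase with $b$, there is a $b$ such that neither set includes a copy of $C(b)$. Let $N$ be given by Lemma \ref{box} for $b$ and $D=\sum_{q}(n_{q}+1)$, and let $f$ embed $C(N)$ into $X\cup Y$. Apart from its constant entries, $C(N)$ is $N^{D}$. So $f$ maps some product of $D$ sets of size $b$ into $X$ or into $Y$. But such a product is a copy of $C(b)$, a contradiction.
\end{proof}

The next lemma is an instance of the usual diagonalization for the positive sets of an $F_{\sigma}$ ideal (compare \cite{JustKrawczyk,Laflamme}).

\begin{lemma}
\label{diagonal}
Every sequence $X_{0}\supseteq X_{1}\supseteq\cdots$ of large sets is diagonalized by a member of $\mathcal{R}^{\star}$. In particular, every large set includes a member of $\mathcal{R}^{\star}$.
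\end{lemma}
\begin{proof}
Having chosen $S(j)$ for $j<i$, let $e$ be least such that they all lie in $r_{e}(T^{\star})$. Finite sets are not large, so $X_{i}\setminus r_{e}(T^{\star})$ is large by Lemma \ref{regular}. By Lemma \ref{compare} it includes a copy $S(i)$ of $T^{\star}(i)$. The set $S=\bigcup_{i<\omega}S(i)$ is as required.
\end{proof}

As in \cite{Trujillo}, the partition that has no homogeneous set is read off from the extra level of $T^{\star}$.

\begin{lemma}
\label{partition}
There is a partition $\{\Pi_{0},\Pi_{1}\}$ of $\binom{T}{r_{2}(T)}$ such that for every $S\in\mathcal{R}^{\star}$, the set $\binom{\Gamma(S)}{r_{2}(T)}$ meets both parts.
\end{lemma}
\begin{proof}
Call two distinct points of $T^{\star}$, or of a cube, \emph{siblings} if in each factor they agree except possibly in the last entry. Embeddings take siblings to siblings and non-siblings to non-siblings. Put $a$ in $\Pi_{1}$ if its preimage under $\gamma$ contains a pair of siblings, and in $\Pi_{0}$ otherwise.

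Let $b$ exceed every entry occurring in $T(1)$. Define $u_{0},u_{1}:T(1)\to C(b)$ on each factor by
\begin{align}
u_{0}\langle 1,x_{1},\dots,x_{n}\rangle&=\langle 0,x_{1},\dots,x_{n-1},x_{n},0\rangle,\\
u_{1}\langle 1,x_{1},\dots,x_{n}\rangle&=\langle 0,x_{1},\dots,x_{n-1},0,x_{n}\rangle.
\end{align}
The range of $u_{0}$ contains no siblings, since all its last entries are $0$. The range of $u_{1}$ does contain siblings, since $\langle1,\dots,1,1\rangle$ and $\langle1,\dots,1,2\rangle$ both belong to $T_{n}(1)$.

Let $S\in\mathcal{R}^{\star}$. Its first block $S(0)$ is a single point, with no sibling in $S$. The set $S\setminus S(0)$ is large, so there is an embedding $f$ of $C(b)$ into it. On each factor the maps $u_{0}$, $u_{1}$, $f$ and $\gamma$ are increasing and respect all levels $l\le n$. Thus for $\varepsilon<2$, the map $\gamma\circ f\circ u_{\varepsilon}$ is an embedding of $T(1)$. Its range, together with $\gamma''S(0)$, is a subset of $\Gamma(S)$ that belongs to $\Pi_{\varepsilon}$.
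\end{proof}

\begin{theorem}[\cite{Trujillo}]
\label{main}
The order $(\mathcal{R}^{\star},\le^{*})$ is $\sigma$-closed. For any filter $\mathcal{G}$ on it that is generic over a model $V$, the family $\Gamma''\mathcal{G}$ generates in $V[\mathcal{G}]$ an ultrafilter on $T$ which is selective for $\mathcal{R}$ and is not Ramsey for $\mathcal{R}$.
\end{theorem}
\begin{proof}
If $S_{0}\ge^{*}S_{1}\ge^{*}\cdots$, then each $S_{0}\cap\dots\cap S_{i}$ is cofinite in $S_{i}$ and therefore large. Lemma \ref{diagonal} gives a lower bound. So the order is $\sigma$-closed, and every $\omega$-sequence of subsets of $T^{\star}$ in $V[\mathcal{G}]$ belongs to $V$.

For any sequence $X_{0}\supseteq X_{1}\supseteq\cdots$ of subsets of $T^{\star}$ consider, following \cite{Trujillo}, the set
\begin{equation}
\label{dense}
\{S\in\mathcal{R}^{\star}: S\text{ diagonalizes }(X_{i})_{i<\omega}\text{ or }S\cap X_{i}=\emptyset\text{ for some }i\}.
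\end{equation}
To see that it is dense, let $A\in\mathcal{R}^{\star}$. If all the sets $A\cap X_{i}$ are large, diagonalize them by Lemma \ref{diagonal}. If not, then some $A\setminus X_{i}$ is large by Lemma \ref{regular}, and so includes a member of $\mathcal{R}^{\star}$. In either case a subset of $A$ belongs to (\ref{dense}). Hence $\mathcal{G}$ meets every set of the form (\ref{dense}).

Using constant sequences, we see that every subset of $T^{\star}$ includes or is disjoint from a member of $\mathcal{G}$. Since $\mathcal{G}$ is a filter, any finitely many of its members have infinite intersection. So $\mathcal{G}$ is a base for a nonprincipal ultrafilter on $T^{\star}$. If the $X_{i}$ belong to $\mathcal{G}$, then no member of $\mathcal{G}$ is disjoint from any of them, so some member of $\mathcal{G}$ diagonalizes them. As $\gamma$ is a bijection satisfying (\ref{transfer}), the family $\Gamma''\mathcal{G}$ generates an ultrafilter on $T$ that is selective for $\mathcal{R}$. By Lemma \ref{partition} this ultrafilter is not Ramsey for $\mathcal{R}$.
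\end{proof}

\begin{remark}
In \cite{Trujillo} a product is displayed as a tree on $\omega^{d}$, with the shorter factors padded to a common height. The lexicographic order used there is partial when $d>1$, so it does not single out $\gamma$. We have taken $\gamma$ factor by factor, and likewise copies, as in the definition of products in \cite{DMT}. If all order-isomorphic subtrees of the product tree are admitted as copies in the definition of $\mathcal{R}$, the ultrafilter above is still a counterexample. Indeed, selectivity refers only to the generating family, and the rule defining $\Pi_{0}$ and $\Pi_{1}$ applies to arbitrary subsets of $T$.
\end{remark}

\section{Conclusion}
\label{section5}
Genericity was used only to meet the $2^{\aleph_{0}}$ dense sets (\ref{dense}). This gives the version without forcing that is announced in \cite{Trujillo}.

\begin{corollary}
Under CH or MA, there is an ultrafilter on $T$ that is selective but not Ramsey for $\mathcal{R}$.
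\end{corollary}
\begin{proof}
A $\le^{*}$-decreasing sequence of length $2^{\aleph_{0}}$ meeting all the sets (\ref{dense}) can be built by recursion, provided that every decreasing sequence $(S_{\xi})_{\xi<\lambda}$ with $\lambda<2^{\aleph_{0}}$ has a lower bound. Under CH this is $\sigma$-closure. Under MA, let $K_{\xi,b}$ be the set of copies in $S_{\xi}$ of cubes of side at least $b$. These are fewer than $2^{\aleph_{0}}$ subsets of the countable set $[T^{\star}]^{<\omega}$, and any finitely many of them have infinite intersection. Since MA implies $\mathfrak{p}=2^{\aleph_{0}}$, some infinite $K\subseteq[T^{\star}]^{<\omega}$ is almost included in all of them. Then $\bigcup K$ is large and is almost included in every $S_{\xi}$. By Lemma \ref{diagonal} it includes a lower bound.
\end{proof}

There is a formally stronger version of selectivity (see \cite{TrujilloCuts}), which asks that $S\setminus r_{i}(S)\subseteq S_{e}$, where $e$ is least such that $r_{i}(S)\subseteq r_{e}(T)$. The same proof gives this version: in Lemma \ref{diagonal}, choose $S(i)$ inside $X_{e}$ instead of $X_{i}$.

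That $\mathcal{R}$ is a topological Ramsey space \cite{DT1,DT2,DMT} is what makes Theorem \ref{main} an answer to Question \ref{question}, but it plays no part in the proof. Trujillo's auxiliary theorem that $\mathcal{R}^{\star}$ is a topological Ramsey space has been neither used nor reproved. We have not addressed the questions at the end of \cite{Trujillo}, such as whether selective and Ramsey differ for $\mathcal{R}_{\alpha}$ when $\alpha$ is infinite.

\end{document}
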